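# Tunnel hooks delete columns: a short proof of the Allen–Mason formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen and Mason expanded the immaculate function $\mathfrak S_\mu$, for every integer sequence $\mu$, as a signed sum over tunnel hook coverings. We prove this formula and its skew extension by one short induction: placing a tunnel hook deletes the first row and one column of the Jacobi–Trudi matrix. We also derive the noncommutative Jacobi–Trudi identity from the definition of $\mathfrak S_\mu$, so the only outside result used is Vandermonde's determinant.

## 1. Introduction

### Previous work

Eğecioğlu and Remmel [5] interpreted the classical inverse Kostka matrix using special rim hooks. Berg, Bergeron, Saliola, Serrano and Zabrocki [3] introduced the immaculate functions and proved a Jacobi–Trudi identity for them. Loehr and Niese [6] described the corresponding inverse Kostka matrix by raising operators, by tournaments and, for partition shapes, by special rim hooks. Allen and Mason [2] gave a diagrammatic formula valid for all integer sequences, and extended it to skew shapes. Celano and Rhoades [4] recently applied it to characters of symmetric groups.

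I know of two earlier proofs of the Allen–Mason formula. (Numbering for [2] follows the arXiv version.)

1. **The original proof [2, §§3–5].** It establishes geometric properties of tunnel hooks, then tracks two kinds of boundary cells through a five-part transition lemma (Lemma 4.1). From this it builds a bijection between coverings and permutations (Procedure 4.3, Lemma 4.4, Proposition 4.6). It matches signs using Lehmer codes (Lemma 4.10) and matches subscripts (Lemma 4.12). The skew theorem needs a further analysis of submatrices and an embedding of the skew shape in a larger straight shape (Lemma 4.9, Proposition 5.2, §5.2).

2. **The proof of Allen, Celano and Mason [1].** For compositions, sign-reversing involutions on pairs consisting of an immaculate tableau and a covering show that the signed counts of coverings invert the immaculate Kostka matrix. This avoids the Jacobi–Trudi identity, but it takes the bijection, the sign formula and the subscript formula of [2] as inputs.

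### What is new

The theorem is Allen and Mason's. The contribution here is the proof in Section 3. We write down in closed form the grey shape left by one hook, and then induct on the number of rows with the grey shape arbitrary. This proves the straight and skew theorems together, in full generality, without using any lemma of [1] or [2]. It needs no transition lemma, connectivity argument, bijection with permutations, Lehmer code, involution or embedding. The bijection on which both earlier proofs rest becomes a short corollary (Section 5).

The strategy of matching a hook recurrence with a determinant recurrence is the one Eğecioğlu and Remmel used for special rim hooks. Labelling terminal cells by their diagonals, and relating partial coverings to submatrices, are ideas from [2]. There they are developed through the transition lemma, whereas here they follow directly from equation (3) below. Section 4 reproves a known result so that the paper is self-contained.

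## 2. Definitions and statement

### Immaculate functions

Let $\mathrm{NSym}=\mathbb Q\langle H_1,H_2,\dots\rangle$ be the free associative algebra. Set $H_0=1$ and $H_m=0$ for $m<0$. For $a\in\mathbb Z^n$ write $H_a=H_{a_1}\cdots H_{a_n}$.

The graded dual of $\mathrm{NSym}$ is the algebra $\mathrm{QSym}$ of quasisymmetric functions in $y_1,y_2,\dots$. The pairing is $\langle H_\alpha,M_\beta\rangle=\delta_{\alpha\beta}$ for compositions $\alpha,\beta$, where
$$M_\beta=\sum_{j_1<\dots<j_\ell}y_{j_1}^{\beta_1}\cdots y_{j_\ell}^{\beta_\ell}.$$
Let $F_{1^i}^\perp$ be the adjoint of multiplication by $F_{1^i}=M_{(1,\dots,1)}$, with $i$ ones. Following [3], for $m\in\mathbb Z$ and $\mu\in\mathbb Z^k$ put
$$\mathbb B_m=\sum_{i\ge0}(-1)^iH_{m+i}F_{1^i}^\perp,\qquad \mathfrak S_\mu=\mathbb B_{\mu_1}\cdots\mathbb B_{\mu_k}(1).$$

The noncommutative determinant is defined by expansion along the first row. The empty matrix has determinant $1$, and for $A=(A_{ij})_{r\le i,j\le k}$,
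$$\mathfrak{det}\,A=\sum_{p=r}^k(-1)^{p-r}A_{rp}\;\mathfrak{det}\bigl(A\text{ without row }r\text{ and column }p\bigr).\tag{1}$$
For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_k\ge0)$, the skew immaculate function is defined in [2] by
$$\mathfrak S_{\mu/\lambda}=\mathfrak{det}\bigl(H_{\mu_i-i+j-\lambda_j}\bigr)_{1\le i,j\le k}.$$

### Tunnel hook coverings

These are the definitions of [2, §3]. Fix $\mu\in\mathbb Z^k$, and write $(i,q)$ for the cell in row $i$ and column $q$.

A covering is built in stages $r=1,\dots,k$. At stage $r$ the rows $r,\dots,k$ remain, and they carry a *grey shape* $\nu=(\nu_r\ge\dots\ge\nu_k\ge0)$. Row $i$ begins with $\nu_i$ grey cells. Its next $|\mu_i-\nu_i|$ cells are blue if $\mu_i>\nu_i$ and red if $\mu_i<\nu_i$. All further cells are purple. (This combines the three colouring cases of [2].) The *bank* of row $i$ is its number of blue cells minus its number of red cells, which is $\mu_i-\nu_i$.

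The *boundary cells* are

- the cells $(r,q)$ with $\nu_r+1\le q\le\nu_r+\max(1,|\mu_r-\nu_r|)$;
- the cells $(i,q)$ with $r<i\le k$ and $\nu_i+1\le q\le\nu_{i-1}+1$.

For each $p\in\{r,\dots,k\}$ there is one *tunnel hook* $\mathfrak h$, consisting of all boundary cells in rows $r,\dots,p$. Its *terminal cell* is $(p,q)=(p,\nu_p+1)$. Its sign and value are
$$\epsilon(\mathfrak h)=(-1)^{p-r},\qquad \Delta(\mathfrak h)=\operatorname{bank}(r)+(\nu_r+1-q)+(p-r).\tag{2}$$

To pass to stage $r+1$, choose a tunnel hook, turn its cells grey, discard row $r$, and recolour the other cells by the rule above. In a row $i$ with $r<i\le p$, the hook runs from the first non-grey cell to column $\nu_{i-1}+1$. Rows beyond $p$ are untouched. So the new grey shape, in rows $r+1,\dots,k$, is
$$\nu^{[p]}=(\nu_r+1,\ \dots,\ \nu_{p-1}+1,\ \nu_{p+1},\ \dots,\ \nu_k).\tag{3}$$
This is again weakly decreasing and nonnegative, so the construction can continue.

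A *tunnel hook covering* of $\mu/\lambda$ is a sequence $(\mathfrak h_1,\dots,\mathfrak h_k)$ of hooks chosen in this way, starting from the grey shape $\lambda$. Let $\mathrm{THC}_{\mu/\lambda}$ be the set of these coverings, and let $\mathrm{THC}_\mu=\mathrm{THC}_{\mu/0}$.

**Theorem** (Allen–Mason [2, Theorems 1.1 and 1.2]). *For every $\mu\in\mathbb Z^k$ and every partition $\lambda$ with at most $k$ parts,*
$$\mathfrak S_{\mu/\lambda}=\sum_{(\mathfrak h_1,\dots,\mathfrak h_k)\in\mathrm{THC}_{\mu/\lambda}}\ \prod_{r=1}^k\epsilon(\mathfrak h_r)H_{\Delta(\mathfrak h_r)},\tag{A}$$
$$\mathfrak S_{\mu}=\sum_{(\mathfrak h_1,\dots,\mathfrak h_k)\in\mathrm{THC}_{\mu}}\ \prod_{r=1}^k\epsilon(\mathfrak h_r)H_{\Delta(\mathfrak h_r)}.\tag{B}$$
*The products are taken in the order $r=1,\dots,k$.*

## 3. The proof

Given a grey shape $\nu$ at stage $r$, put
$$d_j=j-\nu_j,\qquad A(\nu)=\bigl(H_{\mu_i-i+d_j}\bigr)_{r\le i,j\le k}.$$
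Consider the hook $\mathfrak h$ that ends in row $p$.

**Its weight is a signed entry of the first row.** By (2),
$$\Delta(\mathfrak h)=(\mu_r-\nu_r)+(\nu_r-\nu_p)+(p-r)=\mu_r-r+d_p.\tag{4}$$
Hence $\epsilon(\mathfrak h)H_{\Delta(\mathfrak h)}=(-1)^{p-r}A(\nu)_{rp}$.

**It leaves the complementary submatrix.** In (3), each part $\nu_j$ with $j<p$ grows by $1$ and moves from row $j$ to row $j+1$, so its $d$-value is unchanged. The part $\nu_p$ disappears, and the later parts stay as they are. The $d$-values of $\nu^{[p]}$ are therefore
$$(d_r,\dots,d_{p-1},d_{p+1},\dots,d_k).\tag{5}$$
Hence $A(\nu^{[p]})$ is $A(\nu)$ without row $r$ and column $p$.

Now let $T(\nu)$ be the sum of $\prod_{s=r}^k\epsilon(\mathfrak h_s)H_{\Delta(\mathfrak h_s)}$ over all ways of choosing the remaining hooks $\mathfrak h_r,\dots,\mathfrak h_k$. We show that $T(\nu)=\mathfrak{det}\,A(\nu)$ by induction on the number of remaining rows. If no rows remain, both sides are $1$. Otherwise, grouping the terms by their first hook gives
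$$T(\nu)=\sum_{p=r}^k(-1)^{p-r}A(\nu)_{rp}\,T(\nu^{[p]})=\sum_{p=r}^k(-1)^{p-r}A(\nu)_{rp}\;\mathfrak{det}\,A(\nu^{[p]})=\mathfrak{det}\,A(\nu),$$
by the induction hypothesis and (1).

Taking $r=1$ and $\nu=\lambda$ proves (A). Taking $\lambda=0$ proves (B), because $\mathfrak S_{\mu/0}=\mathfrak S_\mu$ is the Jacobi–Trudi identity, which is proved in the next section. ∎

The argument never reorders factors and never uses the sign of any $\mu_i$ or $\Delta(\mathfrak h)$. So negative parts, red and purple cells, and shapes with $\lambda\not\subseteq\mu$ need no separate treatment.

**Example.** Let $\mu=(5,5,4,3)$, $\nu=(3,1,1,0)$, $r=1$ and $p=3$. Grey cells are shown as `#` and the hook as `*`.

```
                       d before    d after
row 4    . . .             4           4
row 3    # * . .           2           1
row 2    # * * * .         1          -2
row 1    # # # * *        -2
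```

The hook has sign $+1$ and value $\mu_1-1+d_3=6$. It leaves the grey shape $(4,2,0)$ in rows $2,3,4$, and it deletes the third entry of the list $d=(-2,1,2,4)$.

## 4. The Jacobi–Trudi identity from the definition

Allen and Mason quote the following result as their starting point. We prove it by the classical raising operator argument. See [7, §I.3] for the commutative case and [3, 6] for the noncommutative case.

**Proposition** ([3, Theorem 3.27]). *For every $\mu\in\mathbb Z^k$, we have $\mathfrak S_\mu=\mathfrak{det}(H_{\mu_i-i+j})_{1\le i,j\le k}$.*

*Proof.* For $a\in\mathbb Z^n$ and $G\in\mathrm{QSym}$, the pairing $\langle H_a,G\rangle$ is the coefficient of $y_1^{a_1}\cdots y_n^{a_n}$ in $G$. Indeed, this is the definition when $a$ is a composition. Inserting zeros in $a$ changes neither side, since $H_0=1$ and $G$ is quasisymmetric. A negative entry makes both sides zero.

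Write $\mathbf 1_S$ for the indicator vector of $S\subseteq\{1,\dots,n\}$. Extracting a coefficient from the product $F_{1^i}G$ gives
$$\langle H_a,F_{1^i}G\rangle=\sum_{|S|=i}\langle H_{a-\mathbf 1_S},G\rangle.$$
Thus $F_{1^i}^\perp H_a=\sum_{|S|=i}H_{a-\mathbf 1_S}$, and so
$$\mathbb B_m(H_a)=\sum_{S\subseteq\{1,\dots,n\}}(-1)^{|S|}H_{m+|S|}\,H_{a-\mathbf 1_S}.\tag{6}$$

Let $x_1,\dots,x_k$ be commuting variables. Define a linear map $L$ from Laurent polynomials to $\mathrm{NSym}$ by $L(x^a)=H_a$ for $a\in\mathbb Z^k$. If $f$ involves only $x_{r+1},\dots,x_k$, then $L(x_r^mf)=H_mL(f)$, and (6), applied to each monomial of $f$, says that
$$\mathbb B_m\bigl(L(f)\bigr)=L\Bigl(x_r^m\,f\prod_{j=r+1}^k(1-x_r/x_j)\Bigr).$$
Start from $f=1$ and apply this with $m=\mu_r$ for $r=k,k-1,\dots,1$. We obtain
$$\mathfrak S_\mu=L\Bigl(x^\mu\prod_{i<j}(1-x_i/x_j)\Bigr)=L\Bigl(\det\bigl(x_i^{\mu_i-i+j}\bigr)\Bigr)=\mathfrak{det}\bigl(H_{\mu_i-i+j}\bigr).$$
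The second equality is Vandermonde's identity $\det(x_i^{j-1})=\prod_{i<j}(x_j-x_i)$, with row $i$ multiplied by $x_i^{\mu_i-i+1}$. The third follows by expanding along successive rows and using $L(x_r^mf)=H_mL(f)$. ∎

## 5. The permutation bijection as a by-product

The following facts were not needed above. For $\lambda=0$ they are the main intermediate results of [2] and the inputs to the involutions of [1].

**Corollary.** *There is a bijection $(\mathfrak h_1,\dots,\mathfrak h_k)\mapsto\sigma$ from $\mathrm{THC}_{\mu/\lambda}$ to $S_k$ such that*
$$\Delta(\mathfrak h_r)=\mu_r-r+\sigma_r-\lambda_{\sigma_r}\quad(1\le r\le k),\qquad \prod_{r=1}^k\epsilon(\mathfrak h_r)=\operatorname{sgn}\sigma.$$

*Proof.* By (5), a covering amounts to an order in which to delete the entries of the list $(1-\lambda_1,\dots,k-\lambda_k)$. Let $\sigma_r$ be the original position of the entry deleted at stage $r$. This gives the bijection, and (4) gives the values. If $\mathfrak h_r$ ends in row $p$, then $p-r$ counts the surviving entries to the left of the deleted one, so $p-r=\#\{s>r:\sigma_s<\sigma_r\}$. Summing over $r$ counts the inversions of $\sigma$, which gives the sign. ∎

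For $\lambda=0$, a hook $\mathfrak h_r$ with terminal cell $(p,q)$ has $\sigma_r=d_p=p-q+1$, so this is the same bijection as in [2].
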